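\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\qw}{q_\omega}
\newcommand{\qu}{q_u}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Wext}{W^{\mathrm{ext}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

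\title[Partial regularity of self-similar Euler flows]
{Partial regularity of self-similar solutions\\
of the $2$D incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove partial regularity for forward self-similar solutions of the
$2$D incompressible Euler equations with large data. For $1<\alpha<2$
and $h\in L^{2/\alpha}(\Sph)$, Hou, Qin, Song and Zhang constructed a
Lagrangian solution with initial vorticity $|x|^{-\alpha}h(\arg x)$.
We show that every self-similar weak solution in their class is
Lagrangian and obeys the local energy balance. If the positive or the
negative part of $h$ is square integrable, then, outside a compact
connected set of zero area, the velocity is H\"older continuous, the
particle flow is a homeomorphism, and the vorticity is as smooth as
$h$. Neither smallness nor symmetry is assumed. The exceptional set
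cannot be reduced to finitely many spiral centers: we give an analytic
$h$ and a solution whose vorticity is singular along a segment.
\end{abstract}
\maketitle

\section{Introduction and main result}\label{sec:intro}
We study the incompressible Euler equations on the plane,
\begin{equation}\label{eq:euler}
 \partial_tu+\dv(u\otimes u)+\nabla P=0,\qquad \dv u=0,
\end{equation}
with vorticity $\omega=\curl u=\partial_1u_2-\partial_2u_1$. Our subject
is the regularity of the forward self-similar solutions
\begin{equation}\label{eq:ss}
 \omega(t,x)=t^{-1}\Omega(t^{-\mu}x),\quad
 u(t,x)=t^{\mu-1}U(t^{-\mu}x),\quad
 P(t,x)=t^{2\mu-2}\Pi(t^{-\mu}x),\qquad \mu=\frac1\alpha,
\end{equation}
that start from a vorticity homogeneous of degree $-\alpha$.

Algebraic spirals of this form were constructed by Elling
\cite{E13,E16}, Shao--Wei--Zhang \cite{SWZ}, and Choi \cite{C25}. Those
works describe the solution in detail, but need data dominated by a
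radial vortex. For $1<\alpha<2$, Choi \cite{C26} obtained weak solutions
for arbitrary data with $C^1$ angular velocity. Hou--Qin--Song--Zhang
\cite{HQSZ} gave a Lagrangian construction for every angular vorticity
in $L^{2/\alpha}$. Both large-data theorems place $\Omega$ in
$L^{2/\alpha,\infty}$, an exponent below two. Even for smooth data, they
do not provide an open set on which the velocity is bounded. In
contrast, the large Navier--Stokes profiles of Jia--\v Sver\'ak
\cite{JS} are smooth. The computations of Bressan--Shen \cite{BS}
suggest that large Euler profiles can have several spiral centers. For
$\alpha<1$, Choi--Coiculescu \cite{CC} found homogeneous profiles with
several sinks, whose data are already singular along rays.

The low integrability raises a second question. General weak solutions
are renormalized when the vorticity is in $L^2$ \cite{DL} and conserve
energy when it is in $L^{3/2}$ \cite{CLNS}, whereas convex integration
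is possible in $L^p$ for some $p>1$ \cite{BCK}. In \cite{C26,HQSZ},
transport of vorticity is obtained for the limits of a particular
approximation. Here we work with an arbitrary weak solution.

We keep the conventions of \cite{HQSZ}. Fix
\[
 1<\alpha<2,\qquad \qw=\frac2\alpha=2\mu,\qquad \qu=\frac2{\alpha-1},
 \qquad \kappa=2\mu-1\in(0,1).
\]
Write $x^\perp=(-x_2,x_1)$, $K(x)=x^\perp/(2\pi|x|^2)$, and
$e_\rho(\theta)=(\cos\theta,\sin\theta)$. The datum is
\begin{equation}\label{eq:datum}
 H(\rho e_\rho(\theta))=\rho^{-\alpha}h(\theta),\qquad
 h\in L^{\qw}(\Sph;\R),
\end{equation}
and $h_\pm=\max(\pm h,0)$. For a real $\Omega\in L^{\qw,\infty}(\R^2)$,
put $U=K*\Omega$ and $\Pi=\sum_{i,j}\mathsf R_i\mathsf R_j(U_iU_j)$,
where $\mathsf R_i$ are the Riesz transforms. We call $\Omega$ a
\emph{weak profile} with datum $H$ if the fields \eqref{eq:ss} satisfy
\begin{equation}\label{eq:weak}
 \int_0^\infty\!\!\int_{\R^2}\bigl(u\cdot\partial_t\zeta
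 +(u\otimes u):D\zeta+P\dv\zeta\bigr)\dd x\dd t
 +\int_{\R^2}(K*H)\cdot\zeta(0)\dd x=0
\end{equation}
for all $\zeta\in C_c^\infty([0,\infty)\times\R^2;\R^2)$. The regular
Lagrangian flow of $u$ is denoted by $X(t,s,x)$, and
$L=X(0,1,\cdot)$ is its endpoint map.

We will often bound $|K*f|$ by the potential
\[
 If(y)=\frac1{2\pi}\int_{\R^2}\frac{|f(z)|}{|y-z|}\dd z.
\]
The following facts about it are standard.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item If $f\in L^{\qw,\infty}$, then $If$ and $K*f$ lie in
$L^{\qu,\infty}$ and their gradients lie in $L^{\qw,\infty}$, with
norms controlled by that of $f$. Also
$\int_E|f|\leq C\|f\|_{L^{\qw,\infty}}|E|^{1-\alpha/2}$.
\item The weak $L^2$ bound gives
$\int(If-\lambda)_+\leq C\|f\|_{L^1}^2/\lambda$ for $\lambda>0$.
\item If $f$ has compact support and $\int_{B_r(y)}|f|\leq Cr^{1+\gamma}$
for all discs, where $0<\gamma<1$, then $K*f\in C^{0,\gamma}$.
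\item In a bounded open set $D$ one has
$I(f\ind_{D^c})\leq2\sup_{\partial D}If$. Indeed, if $y'$ is a boundary
point nearest to $y\in D$, then $|y'-z|\leq2|y-z|$ for $z\notin D$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every datum \eqref{eq:datum}, weak profiles exist, and each of them
has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The vorticity is transported: $\omega(t)=H\circ X(0,t,\cdot)$ for
every $t>0$. All conclusions of \cite[Theorem~1.1]{HQSZ} hold.
\item For every $x_0$ and almost every $r>0$, the energy in $B_r(x_0)$
is locally absolutely continuous on $(0,\infty)$, and
\begin{equation}\label{eq:energy}
 \frac{\mathrm d}{\mathrm dt}\int_{B_r(x_0)}\frac{|u|^2}2\dd x
 =-\int_{\partial B_r(x_0)}\Bigl(\frac{|u|^2}2+P\Bigr)u\cdot\nu
 \qquad\text{for almost every }t.
\end{equation}
If $\alpha<5/3$, the flux is locally integrable and the local energy
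equality holds in distributions.
\end{enumerate}
Suppose in addition that
\begin{equation}\label{eq:sign}
 h_+\in L^2(\Sph)\qquad\text{or}\qquad h_-\in L^2(\Sph).
\end{equation}
Then there are compact sets $\Sigma,S\subset\R^2$ of zero area, with
$\Sigma$ connected and $S$ star-shaped about the origin, such that the
following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,start=3]
\item For every $t>0$, the map $X(t,0,\cdot)$ agrees almost everywhere
with an area-preserving homeomorphism of $\R^2\setminus t^\mu S$ onto
$\R^2\setminus t^\mu\Sigma$. Moreover
$U\in C^{0,1-1/p}_{\loc}(\R^2\setminus\Sigma)$ for every
$p\in[\qw,\infty)$ with $h\in L^p(\Sph)$.
\item If $h\in C^{k,\gamma}(\Sph)$ with $k\geq0$ and $0<\gamma<1$, then
\[
 \Omega\in C^{k,\gamma}_{\loc}(\R^2\setminus\Sigma),\qquad
 U,L\in C^{k+1,\gamma}_{\loc}(\R^2\setminus\Sigma).
\]
In particular, if $h$ is smooth, then $(u,P)$ is a smooth solution of
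\eqref{eq:euler} on $\{t>0,\ x\notin t^\mu\Sigma\}$.
\end{enumerate}
\end{theorem}

The existence assertion is \cite[Theorem~1.1]{HQSZ}. That theorem gives
(i) for the profile constructed there. Condition \eqref{eq:sign} covers
all bounded $h$, hence all data of \cite{C26}, and all $h\in L^{\qw}$ of
one sign.

The spiral picture suggests a stronger statement, namely that smooth
data give a profile which is smooth away from finitely many points.
This is false.

\begin{proposition}\label{prop:example}
Let $1<\alpha<2$ and $h(\theta)=\tanh(n\sin2\theta)$ with $n$ large.
There are a weak profile $\Omega$ and $\ell>0$ such that $\Omega$ is not
Lipschitz in any neighborhood of any point of $[0,\ell]\times\{0\}$.
\end{proposition}

\begin{remark}
Thus the singular set can have dimension at least one. We do not know
whether its dimension can exceed one, or whether $S$ can be larger than
$\{0\}$. We also do not know whether \eqref{eq:sign} can be dropped
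from (iii). The exponent two is critical for Lemma~\ref{lem:delay},
where the same quantity appears to the first power on both sides.
\end{remark}

In the variables $y=t^{-\mu}x$ and $\tau=\log t$, particles follow the
autonomous planar field
\[
 W=U-\mu y,\qquad \dv W=-2\mu,\qquad \curl W=\Omega.
\]
Almost every streamline of $W$ is a $C^1$ curve, and a potential $If$ is
continuous along almost every such curve. This allows us to prove
Bernoulli's law on streamlines, which yields (i) and (ii).

The obstacle to regularity is that vorticity grows like $e^\tau$ along
a streamline. Particles trapped in small eddies produce unbounded
vorticity, and such eddies might be dense. We exclude them wherever the
surrounding fluid induces a nearly uniform stream. Let $m$ be the
absolute vorticity carried by the particles that fall behind this
stream. By (P2), they can stall it only on an area of order $m^2$. We
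deduce that their negative vorticity is at most $C\|h_-\|_{L^2}m$. Their
positive vorticity cannot hold itself against the stream, since $K$ is
odd, and it obeys the same bound. The norm of $h_-$ is taken only over
the angles that enter the region, so $m=0$ in a thin region. A variant
applies near infinity, and we propagate regularity from there along
almost every streamline.

Several ingredients come from earlier work. The self-similar Bernoulli
function is that of Ne\v cas--R\r u\v zi\v cka--\v Sver\'ak \cite{NRS}
and Constantin--Ignatova--Vicol \cite{CIV}. For Bernoulli's law in
steady $H^1$ flows, see Korobkov--Pileckas--Russo \cite{KPR}. We
differentiate the flow in the manner of Le Bris--Lions \cite{LBL} and
Crippa--De Lellis \cite{CDL}, and we use the symmetrization of Delort
\cite{D} and Schochet \cite{S}. The transversal estimate in
Subsection~\ref{subsec:propagation} is an analogue of the one-sided
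Lipschitz estimate used by Caravenna--Crippa \cite{CaCr} for exponents
above the dimension. Uniqueness for continuous nonvanishing planar
fields follows Bouchut--Desvillettes \cite{BD}. The example uses the
hyperbolic corner of Bahouri--Chemin \cite{BC} and Kiselev--\v Sver\'ak
\cite{KS}.

Section~\ref{sec:lagrangian} represents a weak profile by its
streamlines and proves (i) and (ii). Section~\ref{sec:regularity} proves
(iii) and (iv). Appendix~\ref{app:example} contains the example.

\section{The Lagrangian structure of weak profiles}\label{sec:lagrangian}

Fix a weak profile $\Omega$ and set $V=I\Omega$. Changing variables in
\eqref{eq:weak} gives the distributional equation
\begin{equation}\label{eq:profile}
 (\mu-1)U-\mu(y\cdot\nabla)U+\dv(U\otimes U)+\nabla\Pi=0.
\end{equation}
Let $f_\eps=\eta_\eps*f$, where $\eta$ is a radial mollifier supported
in $B_1$. We represent every function $f$ by $\lim_{\eps\to0}f_\eps$
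wherever this limit exists. Since
$\eta_\eps*|\cdot|^{-1}\leq C|\cdot|^{-1}$, the representative of $If$
is its defining integral, and that of $K*f$ is the Biot--Savart integral
wherever $If<\infty$. The main result of this section is the following.

\begin{theorem}[Streamline representation]\label{thm:streamlines}
There is a measurable map $Y:\R\times\Sph\to\R^2$ with
$Y(\tau,\theta)=X(1,0,e^{-\mu\tau}e_\rho(\theta))$ almost everywhere. In
particular,
\begin{equation}\label{eq:area}
 \int_{\R^2}f\dd y
 =\mu\int_{\Sph}\!\int_\R f(Y(\tau,\theta))e^{-2\mu\tau}\dd\tau\dd\theta
 \qquad\text{for Borel }f\geq0.
\end{equation}
For almost every $\theta$, the curve $Y(\cdot,\theta)$ is $C^1$, and
\begin{gather}
 \dot Y=W(Y)\neq0\quad\text{for every }\tau,\qquad
 \lim_{\tau\to-\infty}e^{\mu\tau}Y=e_\rho(\theta),\label{eq:ode}\\
 \Omega(Y(\tau,\theta))=e^\tau h(\theta)
 \quad\text{for almost every }\tau.\label{eq:transport}
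\end{gather}
\end{theorem}

We call these curves \emph{streamlines}, and we discard null sets of
angles as needed. By \eqref{eq:area}, a given locally integrable
function is locally integrable along almost every streamline.

\subsection{Critical fields along curves}
Let $\mathsf M$ be the maximal operator over radii at most one, and fix
$p\in(1,\qw)$ for this section.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $f\in L^1_{\loc}$ satisfy $|\nabla f_\eps|\leq g$ for $0<\eps\leq1$.
Let $\gamma$ be a Lipschitz curve on a compact interval with
$g\circ\gamma\in L^1$. Suppose that $f_\eps$ and $\nabla f_\eps$
converge at $\gamma(s)$ for almost every $s$. Then $f\circ\gamma$ is
everywhere defined and absolutely continuous, with derivative
$\dot\gamma\cdot\lim\nabla f_\eps(\gamma)$.
\end{lemma}
\begin{proof}
The derivatives of $f_\eps\circ\gamma$ converge in $L^1$ by dominated
convergence. The functions converge at one point, and hence uniformly.
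\end{proof}

For $f\in W^{1,p}_{\loc}$ we may take $g=C\mathsf M\nabla f$. The lemma
then applies on almost every circle about the origin and on almost every
line of a given direction.

We use these facts from \cite[Proposition~2.4, Lemmas~2.5
and~3.1]{HQSZ}, which hold for any $\Omega\in L^{\qw,\infty}$. The field
$u$ has a unique regular Lagrangian flow $X(t,s,\cdot)$ for $s,t\geq0$.
It preserves measure and is almost everywhere invertible, and its
trajectories are absolutely continuous up to time zero. For fixed $s,t$
and $c>0$,
\begin{equation}\label{eq:covariance}
 X(c^\alpha t,c^\alpha s,cx)=cX(t,s,x)\qquad\text{for almost every }x.
\end{equation}
Finally, $f\circ X(0,t,\cdot)\to f$ in $L^1_{\loc}$ as $t\to0$ for every
$f\in L^{\qw,\infty}$.

\begin{lemma}[Streamlines]\label{lem:streamlines}
Theorem~\ref{thm:streamlines} holds with the possible exception of
\eqref{eq:transport}.
\end{lemma}
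\begin{proof}
Put $Z(\tau,x)=e^{-\mu\tau}X(e^\tau,0,x)$. For almost every $x$ this is
an integral curve of $W$. By \eqref{eq:covariance} it equals
$X(1,0,e^{-\mu\tau}x)$ for almost every $\tau$. By Fubini's theorem,
there is $\tau_0$ such that both statements hold at almost every point
of the circle $|x|=e^{-\mu\tau_0}$. Define
$Y(\tau,\theta)=Z(\tau-\tau_0,e^{-\mu\tau_0}e_\rho(\theta))$. Measure
preservation gives \eqref{eq:area}, and continuity of trajectories at
time zero gives the limit in \eqref{eq:ode}.

The function $G=\log(1+|W|^2)$ lies in every $L^r_{\loc}$ with
$r<\infty$, and the Sobolev chain rule gives
$|W\cdot\nabla G|\leq2|DW|$. By the commutator lemma
\cite[Lemma~II.1]{DL}, $W\cdot\nabla G_\eps\to W\cdot\nabla G$ in
$L^1_{\loc}$. Along a subsequence, $G_\eps(Y)$ therefore converges in
$W^{1,1}_{\loc}(\R)$ for almost every $\theta$. Thus $Y$ is locally
Lipschitz in $\tau$. Now Lemma~\ref{lem:chain} applies to $W$. It shows
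that $W(Y)$ is absolutely continuous and solves $\dot w=DW(Y)w$. Hence
$Y$ is $C^1$. Since $Y$ is not constant, Gronwall's inequality shows
that $W(Y)$ never vanishes.
\end{proof}

\subsection{The Bernoulli identity}
The product $U\cdot\nabla U$ need not be locally integrable, so we have
no Sobolev bound for the pressure. We can still differentiate it along
streamlines. Define
\[
 \cH=\Pi+\tfrac12|W|^2-\tfrac12\mu(1-\mu)|y|^2.
\]

\begin{lemma}[Bernoulli's law]\label{lem:bernoulli}
The function $\cH$ is approximately differentiable almost everywhere and
locally absolutely continuous along almost every streamline, with
\begin{equation}\label{eq:bernoulli}
 \nabla\cH=-\kappa W-\Omega W^\perp,\qquad
 \frac{\mathrm d}{\mathrm d\tau}\cH(Y)=-\kappa|W(Y)|^2.
\end{equation}
\end{lemma}
\begin{proof}
Fix $y$ and expand $U\otimes U$ about the constant $U_\eps(y)$. Using
$\dv U=0$ and the planar Sobolev--Poincar\'e inequality, we obtain
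\[
 \bigl|\dv(U\otimes U)_\eps-U_\eps\cdot\nabla U_\eps\bigr|(y)
 \leq\frac C{\eps^3}\int_{B_\eps(y)}|U-U_\eps(y)|^2
 \leq\frac C{\eps^3}\Bigl(\int_{B_\eps(y)}|DU|\Bigr)^2.
\]
Let $V_1=I(DU)\in W^{1,p}_{\loc}$. The right side is bounded both by
$C\eps(\mathsf MDU)^2$ and by $CV_1\mathsf MDU$. Also
$|U_\eps|\leq CV_1$. Mollifying \eqref{eq:profile} therefore gives
\begin{equation}\label{eq:pressurebound}
 |\nabla\Pi_\eps|\leq C(1+|y|+V_1)(1+\mathsf MDU),\qquad
 \nabla\Pi_\eps\to(1-\mu)U-W\cdot\nabla U\quad\text{a.e.}
\end{equation}
By Lemma~\ref{lem:chain}, $V_1$ is continuous along almost every
streamline. The majorant in \eqref{eq:pressurebound} is thus locally
integrable along it, and Lemma~\ref{lem:chain} applies to $\Pi$.

For $\chi\in C_c^\infty(\R)$, the functions $\chi(V_1)\arctan\Pi_\eps$
converge in $W^{1,p}_{\loc}$ by \eqref{eq:pressurebound}. Taking
$\chi=1$ on larger and larger intervals, we see that $\Pi$ is
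approximately differentiable almost everywhere, with the gradient in
\eqref{eq:pressurebound}. This gradient equals
$-\kappa W+\mu(1-\mu)y-W\cdot\nabla W$. Since
$W\cdot\nabla W=\nabla|W|^2/2+\Omega W^\perp$, we get
\eqref{eq:bernoulli}.
\end{proof}

\subsection{Transport of vorticity}
We obtain \eqref{eq:transport} by differentiating Bernoulli's law across
the streamlines.

\begin{proof}[Proof of Theorem~\ref{thm:streamlines} and
Theorem~\ref{thm:main}\textup{(i)}]
Fix $T>0$. The map $Y$ is a bijection up to null sets. For
$y=Y(\tau,\theta)$ set $\gamma_y(s)=Y(\tau+s,\theta)$, $0\leq s\leq T$.
The map $y\mapsto\gamma_y(s)$ multiplies areas by $e^{-2\mu s}$. Let
$A$ solve $\dot A=DW(\gamma_y)A$ with $A(0)=\operatorname{Id}$. We claim
that for almost every $y$, as $z\to y$ through a set of density one,
\begin{equation}\label{eq:linearize}
 \|\gamma_z-\gamma_y\|_{C^1}\to0,\qquad
 \|\gamma_z-\gamma_y-A(z-y)\|_{W^{1,1}(0,T)}=o(|z-y|).
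\end{equation}
To see this, put
\[
 G_0(y)=\int_0^T(\mathsf MDW)(\gamma_y)\dd s,\qquad
 G_k(y)=\int_0^T\mathsf M(DW-DW_{1/k})(\gamma_y)\dd s\quad(k\geq1).
\]
Almost every $y$ satisfies $\liminf_kG_k(y)=0$ and is a point of
approximate continuity of the map
$z\mapsto(\gamma_z,G_0(z),G_1(z),\dots)$, which has values in a
separable metric space. Recall the Sobolev inequality
$|f(a)-f(b)|\leq C|a-b|(\mathsf MDf(a)+\mathsf MDf(b))$ for nearby
points. Applied to $W$, it gives $|\gamma_z-\gamma_y|\leq C_y|z-y|$.
Applied to $W-W_{1/k}$, it then gives
\[
 \int_0^T\bigl|W(\gamma_z)-W(\gamma_y)
 -DW(\gamma_y)(\gamma_z-\gamma_y)\bigr|\dd s
 \leq C_y(G_k(y)+G_k(z))|z-y|+C_{y,k}|z-y|^2.
\]
The left side is therefore $o(|z-y|)$, and Gronwall's inequality proves
\eqref{eq:linearize}.

We now take approximate gradients in
\[
 \cH(\gamma_y(T))-\cH(y)=-\kappa\int_0^T|\dot\gamma_y|^2\dd s.
\]
On the right, the quadratic remainder is at most
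$\|\dot\gamma_z-\dot\gamma_y\|_\infty\|\dot\gamma_z-\dot\gamma_y\|_1
=o(|z-y|)$. On the left, the chain rule holds almost everywhere. Indeed,
$\cH$ and its approximate gradient agree with a $C^1$ function and its
gradient outside a set of arbitrarily small measure
\cite[Theorem~3.1.16]{F}. Evaluating all fields along $\gamma_y$, we
find
\[
 \bigl[A^{\mathsf T}\nabla\cH\bigr]_0^T
 =-2\kappa\int_0^TA^{\mathsf T}(DW)^{\mathsf T}W\dd s,\qquad
 \frac{\mathrm d}{\mathrm ds}(A^{\mathsf T}W)
 =2A^{\mathsf T}(DW)^{\mathsf T}W+\Omega A^{\mathsf T}W^\perp.
\]
Together with \eqref{eq:bernoulli}, these identities give
\[
 \bigl[\Omega A^{\mathsf T}W^\perp\bigr]_0^T
 =-\kappa\int_0^T\Omega A^{\mathsf T}W^\perp\dd s.
\]
Since $W(\gamma_y)=AW(y)$ and $\det A=e^{-2\mu s}$, we have
$A^{\mathsf T}W^\perp=e^{-2\mu s}W(y)^\perp\neq0$. Hence, for almost
every $\theta$, the function $f(\tau)=e^{-2\mu\tau}\Omega(Y(\tau,\theta))$
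satisfies $f(\tau_2)-f(\tau_1)=-\kappa\int_{\tau_1}^{\tau_2}f$ for
almost all $\tau_1<\tau_2$. It follows that
$\Omega(Y)=e^\tau\tilde h(\theta)$ for some measurable $\tilde h$.

Let $\tilde H=\rho^{-\alpha}\tilde h$. Then $\Omega=\tilde H\circ L$, so
$\tilde H\in L^{\qw,\infty}$. By \eqref{eq:covariance},
$\omega(t)=\tilde H\circ X(0,t,\cdot)$, which tends to $\tilde H$ in
$L^1_{\loc}$ as $t\to0$. The initial condition in \eqref{eq:weak} forces
$\tilde H=H$. This proves \eqref{eq:transport} and the transport
identity in (i). The critical bounds follow from measure preservation
and (P1). The traces, renormalization, and conservation laws are deduced
in \cite[Subsection~3.3]{HQSZ} from the flow and this identity alone.
\end{proof}

\subsection{The energy balance}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $\beta\in C^1(\R)$ be bounded with bounded derivative, and let
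$\varphi$ be a test function. Integrating the derivative of
$e^{-2\mu\tau}\varphi(Y)\beta(\cH(Y))$ and using \eqref{eq:area} gives
\[
 \dv(\beta(\cH)W)=-2\mu\beta(\cH)-\kappa\beta'(\cH)|W|^2.
\]
Apply the divergence theorem on almost every disc $B$ with a given
center, and let $\beta$ tend to the identity. On almost every such
circle $W$ is bounded and $\cH$ is integrable, so
\begin{equation}\label{eq:Hflux}
 \int_{\partial B}\cH W\cdot\nu=-\int_B\bigl(2\mu\cH+\kappa|W|^2\bigr).
\end{equation}
Next, we have the algebraic identity
\[
 \tfrac12|U|^2W+\Pi U
 =\cH W+\mu\bigl((y\cdot U)W+\Pi y\bigr)-\tfrac12\mu\kappa|y|^2W.
\]
The last two fields are locally integrable. By \eqref{eq:profile},
\[
 \dv\bigl((y\cdot U)W+\Pi y\bigr)=|U|^2+(1-4\mu)y\cdot U+2\Pi,\qquad
 \dv(|y|^2W)=2y\cdot U-4\mu|y|^2.
\]
Adding these to \eqref{eq:Hflux} leaves
\begin{equation}\label{eq:profileenergy}
 \int_{\partial B}\bigl(\tfrac12|U|^2W+\Pi U\bigr)\cdot\nu
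 =-\kappa\int_B|U|^2.
\end{equation}
Self-similarity gives
$t\partial_t|u|^2/2=\kappa|u|^2-\mu\dv(x|u|^2/2)$ in distributions. For
almost every $r$ we may integrate this over $B_r(x_0)$. Substituting the
rescaled identity \eqref{eq:profileenergy} then yields
\eqref{eq:energy}. If $\alpha<5/3$, then $\qu>3$ and
$\cH W\in L^1_{\loc}$. In that case we can let $\beta$ tend to the
identity in the sense of distributions.
\end{proof}

\section{Partial regularity and properties}\label{sec:regularity}

The reflection $\Omega\mapsto-\Omega(y_1,-y_2)$ exchanges the two cases
of \eqref{eq:sign}, so we assume $h_-\in L^2$. By
Theorem~\ref{thm:main}(i), $\Omega$ is equimeasurable with $H$. Unless
otherwise indicated, constants in the next three subsections depend only
on $\alpha$ and on an upper bound for $\|h\|_{L^{\qw}}+\|h_-\|_{L^2}$.

We first compare two definitions of the vorticity flux and use the
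comparison to estimate the particles that fall behind a stream. We then
apply this estimate near infinity and along a streamline. Higher
regularity follows by classical arguments.

\subsection{The vorticity flux}
\begin{lemma}[Barrier circles]\label{lem:circles}
There are constants $C_0,r_0$ and a measurable set
$\cG_0\subset[r_0,\infty)$ with $|[r_0,\infty)\setminus\cG_0|\leq1/2$
such that, for $r\in\cG_0$, one has $V\leq C_0$ on $\partial B_r$ and
streamlines cross $\partial B_r$ only inwards.
\end{lemma}
\begin{proof}
By (P1), $(V-1)_+$ is bounded in $W^{1,1}(\R^2)$. By
Lemma~\ref{lem:chain},
$\int_1^\infty\sup_{\partial B_r}(V-1)_+\dd r\leq C$. Chebyshev's
inequality gives $C_0$. If $r_0>1+C_0/\mu$, then
$W\cdot y/|y|\leq C_0-\mu r<0$ on the selected circles.
\end{proof}

For a bounded, compactly supported vector field $\zeta$, the integral
$\int\Omega W\cdot\zeta$ need not converge. It has two natural
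replacements,
\begin{align*}
 \cB[\zeta]&=\frac12\iint\Omega(y)\Omega(z)K(y-z)\cdot
 (\zeta(y)-\zeta(z))\dd y\dd z-\mu\int\Omega\,y\cdot\zeta\dd y,\\
 \cT[\zeta]&=\mu\int_{\Sph}h(\theta)\Bigl(\lim_{T\to\infty}
 \int_{-\infty}^Te^{-\kappa\tau}\zeta(Y)\cdot\dot Y\dd\tau\Bigr)\dd\theta.
\end{align*}
Both equal $\int\Omega W\cdot\zeta$ if $\int|\Omega|V|\zeta|<\infty$.
For $\varphi\in C_c^\infty$ and $\zeta=\nabla\varphi$, the first term of
$\cB$ equals $-\int(U\otimes U):D\nabla^\perp\varphi$ by
\cite[Lemma~3.3]{HQSZ}. Testing \eqref{eq:profile} with
$\nabla^\perp\varphi$ therefore gives
\begin{equation}\label{eq:symmetrized}
 \cB[\nabla\varphi]=\kappa\int\Omega\varphi.
\end{equation}

\begin{lemma}[Equality of the two fluxes]\label{lem:flux}
Let $\xi\in C^\infty(\R^2)$. Let $\Lambda$ be Lipschitz with bounded
sublevel sets $D_s=\{\Lambda<s\}$, and let $\cG\subset\R$ be measurable.
Suppose that, for each $s\in\cG$, the function $V$ is bounded on
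$\{\Lambda=s\}$ and each streamline lies in $D_s$ during at most one
time interval. Then, for almost every $s\in\cG$, the set $D=D_s$
satisfies
\begin{equation}\label{eq:flux}
 \cB[\ind_D\nabla\xi]=\cT[\ind_D\nabla\xi].
\end{equation}
\end{lemma}
\begin{proof}
It suffices to prove \eqref{eq:flux} after integration over an arbitrary
compact set $G\subset\cG$ such that $V$ is bounded on
$\Gamma=\Lambda^{-1}(G)$. The function $\chi=\int_G\ind_{D_s}\dd s$ is
Lipschitz, compactly supported, and locally constant outside $\Gamma$.
By (P4), the integrals in $\cB[\ind_{D_s}\nabla\xi]$ converge absolutely,
with a bound independent of $s\in G$. The integrated left side is
therefore $\cB[\chi\nabla\xi]$.

Take $\varphi=\xi\chi_\eps$ in \eqref{eq:symmetrized}. The fields
$\chi_\eps\nabla\xi$ are uniformly Lipschitz. The fields
$\zeta^\eps=\xi\nabla\chi_\eps$ are bounded, are $C/\eps$-Lipschitz, and
vanish at distance greater than $\eps$ from $\Gamma$. Let $y'\in\Gamma$
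be nearest to $y$. If $\zeta^\eps(y)\neq\zeta^\eps(z)$, then
$|y-y'|\leq\eps+|y-z|$, and so
\[
 \frac{|\zeta^\eps(y)-\zeta^\eps(z)|}{|y-z|}
 \leq\frac C{\eps+|y-z|}\leq\frac{2C}{|y'-z|}.
\]
Here $C$ depends on $\chi$ and $\xi$. By symmetry we may keep $y$ in a
bounded set. Since $V(y')$ is bounded, dominated convergence applies and
gives
\begin{equation}\label{eq:cutoff}
 \cB[\chi\nabla\xi]=\kappa\int\Omega\xi\chi-\int\Omega\,\xi\,W\cdot\nabla\chi.
\end{equation}

For the other side, choose a barrier disc $B_r$ containing all $D_s$,
$s\in G$, and let $\tau_\theta$ be the time of entrance into it. Each
streamline visits $D_s$ at most once. An integration by parts thus
bounds the inner integrals in $\cT[\ind_{D_s}\nabla\xi]$ by
$C_\xi e^{-\kappa\tau_\theta}$, and shows that they converge as
$T\to\infty$. Moreover
\[
 \frac\mu\kappa\int_{\Sph}|h|e^{-\kappa\tau_\theta}\dd\theta
 =\int_{B_r}|\Omega|<\infty.
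\]
The integrated right side of \eqref{eq:flux} is therefore
$\cT[\chi\nabla\xi]$. Integrating by parts in $\tau$ and using
\eqref{eq:area} and \eqref{eq:transport} turns it into the right side
of \eqref{eq:cutoff}.
\end{proof}

\subsection{Delayed particles}
Let $v>0$, and let $\xi$ be smooth with $|\nabla\xi|\leq1$ and bounded
Hessian. Let $D$ be a bounded open set such that $V$ is bounded on
$\partial D$ and \eqref{eq:flux} holds. Let $J$ be the set of angles
whose streamlines meet $D$. Assume that each of them lies in $D$ during
a single interval $(\tau_\theta^-,\tau_\theta^+)$, where
$\tau_\theta^+\leq\infty$. On this interval define the progress, the
record, and the lag by
\[
 x(\tau)=\xi(Y(\tau,\theta)),\qquad
 x^*(\tau)=\max_{[\tau_\theta^-,\tau]}x,\qquad d=x^*-x.
\]
Let $F_\theta$ be the set of times at which $d=0$ and $\dot x\geq v/4$,
and let $N_\theta$ be the rest of the interval. Through $Y$, these sets
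divide $D$, up to a null set, into a \emph{free} part $F$ and a
\emph{delayed} part $N$.

The record is monotone, so a streamline spends free time at most $8r/v$
in any disc of radius $r$. Since $\qw=2\mu$, the weights in
\eqref{eq:area} and \eqref{eq:transport} cancel, and
$\int_{F\cap B_r(y)}|\Omega|^{\qw}\leq Cr/v$. H\"older's inequality and
(P1) give
\begin{equation}\label{eq:morrey}
 \int_{F\cap B_r(y)}|\Omega|
 \leq C\min\bigl(v^{-\alpha/2}r^{2-\alpha/2},\,r^{2-\alpha}\bigr).
\end{equation}
By (P3), $K*(\Omega\ind_F)$ is continuous. Integrating \eqref{eq:morrey}
against $r^{-2}\dd r$, and using $F\subset D$, we also get
\begin{equation}\label{eq:free}
 I(\Omega\ind_F)\leq C_1v^{-\alpha/2}\min(v,\diam D)^{1-\alpha/2}.
\end{equation}
Set
\[
 \Wext=W-K*(\Omega\ind_D),\qquad
 \sigma=\ind_D\bigl(|K*(\Omega\ind_D)|-\tfrac38v\bigr)_+,\qquad
 m=\int_N|\Omega|.
\]
The field $\Wext$ is smooth in $D$.

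\begin{lemma}[Delayed vorticity]\label{lem:delay}
Assume that all lags are at most one, that the right side of
\eqref{eq:free} is at most $v/8$, and that
$|\Wext\cdot\nabla\xi-v|\leq v/8$ in $D$. Then
\begin{equation}\label{eq:stall}
 \frac v4|N|\leq\int\sigma\leq\frac{Cm^2}v.
\end{equation}
For $\tau_0\in\R$ and $J'=\{\theta\in J:\tau_\theta^+>\tau_0\}$, one has
\begin{equation}\label{eq:delay}
 m\leq C_{\tau_0}\Bigl(1+\frac1v\Bigr)\|h_-\|_{L^2(J)}
 \Bigl(\frac mv+|J'|^{1/2}\Bigr)+\|D^2\xi\|_\infty\frac{m^2}v.
\end{equation}
If $m=0$, then $W$ is continuous in $D$ and $|W-\Wext|\leq v/8$ there.
\end{lemma}
\begin{proof}
The last assertion follows from \eqref{eq:morrey} and \eqref{eq:free}.
The hypotheses give
\begin{equation}\label{eq:speed}
 \sigma\leq\bigl(I(\Omega\ind_N)-v/4\bigr)_+,\qquad
 W\cdot\nabla\xi\geq v/2-\sigma\quad\text{in }D.
\end{equation}
The upper bound in \eqref{eq:stall} is now a consequence of (P2).

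For $\theta\in J$ and $\lambda>0$ define
\[
 n_\lambda=\int_{N_\theta}e^{-\lambda\tau}\dd\tau,\qquad
 d_\lambda=\int_{\tau_\theta^-}^{\tau_\theta^+}e^{-\lambda\tau}\dot d\dd\tau
 =e^{-\lambda\tau_\theta^+}d(\tau_\theta^+)
 +\lambda\int_{N_\theta}e^{-\lambda\tau}d(\tau)\dd\tau\geq0.
\]
If $\tau_\theta^+=\infty$, the integrals are improper and the boundary
term is zero. Almost everywhere, $\dot d=0$ on $F_\theta$ and
$0\leq\dot x^*\leq v/4$ on $N_\theta$. Hence
\begin{equation}\label{eq:progress}
 -d_\lambda\leq\int_{N_\theta}e^{-\lambda\tau}\dot x\dd\tau
 \leq\frac v4n_\lambda-d_\lambda.
\end{equation}
Taking $\lambda=2\mu$ and using \eqref{eq:speed}, we find
\begin{equation}\label{eq:onecurve}
 \frac v4n_{2\mu}+d_{2\mu}\leq\sigma_\theta,\qquad
 \sigma_\theta:=\int_\R\sigma(Y)e^{-2\mu\tau}\dd\tau.
\end{equation}
Integration in $\theta$ gives the lower bound in \eqref{eq:stall}.

Next we bound the positive delayed vorticity by the negative one. Put
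$m_\pm=\mu\int_Jh_\pm n_\kappa\dd\theta$, so that $m=m_++m_-$. The
potential $I(\Omega\ind_F)$ is bounded and is $O(|y|^{-1})$ at infinity.
Thus $\int_F|\Omega|V=\int|\Omega|I(\Omega\ind_F)<\infty$, and $\cB$ and
$\cT$ agree on $\ind_F\nabla\xi$. By \eqref{eq:flux}, they agree on
$\ind_N\nabla\xi$. On one hand,
\begin{align*}
 \cB[\ind_N\nabla\xi]
 &=\int_N\Omega\bigl(\Wext+K*(\Omega\ind_F)\bigr)\cdot\nabla\xi\\
 &\qquad+\frac12\iint_{N\times N}\Omega(y)\Omega(z)K(y-z)\cdot
 (\nabla\xi(y)-\nabla\xi(z))\\
 &\geq\frac34vm_+-\frac54vm_--\frac{\|D^2\xi\|_\infty}{4\pi}m^2.
\end{align*}
On the other hand, \eqref{eq:progress} gives
$\cT[\ind_N\nabla\xi]\leq\frac v4m_++\mu\int_Jh_-d_\kappa$. Therefore
\begin{equation}\label{eq:negative}
 m\leq C\int_Jh_-\Bigl(n_\kappa+\frac{d_\kappa}v\Bigr)\dd\theta
 +\|D^2\xi\|_\infty\frac{m^2}v.
\end{equation}

Finally, write $e^{-\kappa\tau}=e^{-\mu\tau}e^{(1-\mu)\tau}$ and recall
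that $\mu<1$ and $d\leq1$. We use the Cauchy--Schwarz inequality on
$\tau\leq\tau_0$ and direct integration on $\tau>\tau_0$ to get
\[
 n_\kappa\leq C_{\tau_0}\bigl(n_{2\mu}^{1/2}+\ind_{J'}\bigr),\qquad
 d_\kappa\leq n_\kappa+C_{\tau_0}\bigl(d_{2\mu}^{1/2}+\ind_{J'}\bigr).
\]
By \eqref{eq:onecurve}, it follows that
\[
 n_\kappa+\frac{d_\kappa}v
 \leq C_{\tau_0}\Bigl(1+\frac1v\Bigr)
 \bigl((\sigma_\theta/v)^{1/2}+\ind_{J'}\bigr).
\]
Insert this into \eqref{eq:negative} and apply the Cauchy--Schwarz
inequality in $\theta$. Since
$\mu\int\sigma_\theta\dd\theta=\int\sigma\leq Cm^2/v$, we obtain
\eqref{eq:delay}.
\end{proof}

\subsection{The far field and the regular set}
\begin{proposition}\label{prop:far}
There is $R\in[4,C]$ such that $U$ is continuous and $|U|\leq\mu R/8$ on
$\{|y|>R\}$.
\end{proposition}
\begin{proof}
Let $v$ be a large constant. Choose a smooth $\xi$ equal to
$-(v/\mu)\log|y|$ for $|y|\geq2v/\mu$, with $|\nabla\xi|\leq1$ and
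$|D^2\xi|\leq C/v$. By Lemma~\ref{lem:flux}, \eqref{eq:flux} holds for
$B_r$ for almost every $r\in\cG_0$. Take two such radii,
$R\in[2v/\mu,2v/\mu+1]$ and $R'>R$. By subtraction, \eqref{eq:flux}
holds for the annulus $D=\{R<|y|<R'\}$.

We check the hypotheses of Lemma~\ref{lem:delay}. By
Lemma~\ref{lem:circles}, each streamline visits $D$ at most once, and
$|Y|$ cannot increase there by more than one. The lags are thus at most
one. In $D$ we have $-\mu y\cdot\nabla\xi=v$, and
$|K*(\Omega\ind_{D^c})|\leq2C_0\leq v/8$ by (P4). Also
$C_1v^{1-\alpha}\leq v/8$. So the lemma applies, and
\[
 (|U|-v/2)_+\leq\sigma\leq(|U|-v/4)_+\qquad\text{in }D.
\]
By (P1) and \eqref{eq:stall}, $|N|\leq C$ and hence $m\leq C$,
independently of $v$ and $R'$.

Take $\tau_0=0$. If $\theta\in J'$, then $|Y(\tau)|>R$ for all
$\tau\leq0$. Since the derivative of $e^{\mu\tau}Y$ is
$e^{\mu\tau}U(Y)$,
\[
 R<|Y(0)|\leq1+\frac v{2\mu}
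 +\int_{-\infty}^0(|U(Y)|-v/2)_+e^{-2\mu\tau}\dd\tau.
\]
The last integral is therefore at least $R/2\geq v/\mu$. By
\eqref{eq:area} and \eqref{eq:stall},
\[
 |J'|\leq\frac1v\int_{|y|>R}(|U|-v/2)_+\leq\frac{Cm^2}{v^2}+o(1)
 \qquad\text{as }R'\to\infty.
\]
Now \eqref{eq:delay} gives $m\leq Cm/v+o(1)$. For $v\geq2C$ we conclude
that $m\to0$ as $R'\to\infty$. Enlarging $R'$ does not change the record
at points of $D$, so $m$ is nondecreasing in $R'$. Hence $m=0$ for all
$R'$. Thus $U$ is continuous for $|y|>R$, and $|U|\leq v/4\leq\mu R/8$
there.
\end{proof}

Let $\cU$ be the largest open set on which $W$ is continuous and
nonzero. It contains $\{|y|>R\}$. Solutions of $\dot y=W(y)$ in $\cU$
are unique. Indeed, choose local coordinates centered at a point of
$\cU$ with $W_1\geq c>0$. Two solutions through that point are graphs
over $y_1$. Their minimum $g_1$ and maximum $g_2$ are also solutions.
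The divergence theorem gives
\[
 c(g_2-g_1)(y_1)\leq\int_{g_1(y_1)}^{g_2(y_1)}W_1\dd y_2
 =-2\mu\int_0^{y_1}(g_2-g_1),
\]
so $g_1=g_2$ by Gronwall's inequality. Hence $W$ generates a continuous
local flow $\phi_s$ on $\cU$.

Define the \emph{regular set} $\cR$ as the set of $y\in\cU$ whose
backward orbit in $\cU$ reaches $\{|y|>R\}$. It is open, and such an
orbit exists for all negative times. On $\cR$ consider
$\lim_{s\to-\infty}e^{\mu s}\phi_s(y)$. At a point $Y(\tau,\theta)\in\cR$,
uniqueness and \eqref{eq:ode} show that this limit is
$e^{-\mu\tau}e_\rho(\theta)$. It is therefore a representative of $L$,
which we use from now on. For $|y|>R$ it equals
$y-\int_{-\infty}^0e^{\mu s}U(\phi_s(y))\dd s$. Thus $L$ is continuous
and nonzero on $\cR$, and
\begin{equation}\label{eq:labels}
 L\circ\phi_s=e^{-\mu s}L,\qquad
 |L(y)-y|\leq R/8\ \text{ for }|y|>R,\qquad
 |L|\leq2R\ \text{ on }\cR\cap\overline{B_R}.
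\end{equation}

The map $L$ is injective on $\cR$. It is injective on each orbit by
\eqref{eq:labels}. Near infinity the orbits are graphs over $|y|$. If
two distinct orbits had the same limiting direction, the thin region
between them would be open and backward invariant. Then $L$ would map
this region into a ray, which contradicts measure preservation.

\subsection{Propagation along a streamline}\label{subsec:propagation}
\begin{proposition}\label{prop:propagation}
Almost every streamline is contained in $\cR$.
\end{proposition}
\begin{proof}
For $j\in\mathbb N$ put $\Omega^j=\Omega\ind_{\{|\Omega|>j\}}$,
$E_j=I\Omega^j$, and $W^j=W-K*\Omega^j$. The field $W^j$ is continuous.
Let $k_j$ be the sum of the one-dimensional maximal functions of
$|DW|+|\nabla E_j|$ in the two coordinate directions, over radii at most
one. By Fubini's theorem, $k_j\in L^p_{\loc}$ for $1<p<\qw$. Along
almost every streamline, $V$ and all $E_j$ are finite and continuous,
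and all $k_j$ are locally integrable. Fix such a streamline, with angle
$\theta_0$.

It lies in $\cR$ for very negative times. Suppose that it first leaves
$\cR$ at time $\tau_*$, at the point $y_*$. We will prove that
$y_*\in\cU$. This gives $y_*\in\cR$, a contradiction.

\emph{Step 1. A family of thin domains.}
Move the origin to $y_*$ and rotate by a multiple of $\pi/2$, so that
$W(y_*)=(v,w)$ with $|w|\leq v$ and $v>0$. Let $\eps=v/50$. Since
$V(y_*)<\infty$, we can fix $j$ with $E_j(y_*)<\eps$. For small $r$, the
arc of the streamline through $y_*$ over $|y_1|\leq2r$ is a graph
$y_2=f(y_1)$ with $|f'|\leq2$, and $E_j<\eps$ on it. Moreover
\begin{equation}\label{eq:near}
 |W^j-W(y_*)|\leq\eps,\qquad |W-W(y_*)|\leq\eps+E_j\qquad\text{in }B_{10r}.
\end{equation}
Put $k(y_1)=k_j(y_1,f(y_1))$, so that $\int_{-2r}^{2r}k\to0$ as $r\to0$.
Below we first fix $r$ small and then take $\delta\in(0,r)$ small. Define
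\[
 b(y_1)=\frac{48}v\int_{-2r}^{y_1}\min(\delta k,v),\qquad
 \Lambda(y)=\max\Bigl(\frac{|y_1|}r,\,
 \frac{|y_2-f(y_1)|+b(y_1)}\delta\Bigr),
\]
where $f$ and $b$ are extended by constants. For small $r$ we have
$b\leq\delta/2$. For $1<s<2$, the set $D_s=\{\Lambda<s\}$ contains $y_*$
and lies in $B_{10r}$. Its boundary $\{\Lambda=s\}$ consists of two
vertical segments and two graphs of slope at most $50$. We call the left
segment the \emph{mouth}. By Fubini's theorem and the definition of $k$,
\[
 \int_1^2\!\int_{\partial D_s}|\nabla E_j|\dd s\leq C\int_{-2r}^{2r}k
\]
with an absolute constant. Choose $r$ so that the right side is less
than $\eps$. The curve $\partial D_s$ is connected and meets the graph
of $f$. By Lemma~\ref{lem:chain}, there is a set $\cG\subset(1,2)$ of
positive measure such that
\begin{equation}\label{eq:boundary}
 E_j\leq2\eps\quad\text{on }\partial D_s,\qquad s\in\cG.
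\end{equation}
On these boundaries $V$ is bounded and $|W-W(y_*)|\leq3\eps$.

\emph{Step 2. Streamlines enter only through the mouth.}
Let $s\in\cG$, and let a streamline meet $\partial D_s$. Near that time
it is a $C^1$ graph $y_2=g(y_1)$, traversed from left to right, on which
$|g-f|\leq3\delta$ and $|W-W(y_*)|\leq v/2$. On almost every vertical
line $W$ is absolutely continuous, so
\[
 |W(y_1,g(y_1))-W(y_1,f(y_1))|\leq\min(6\delta k(y_1),v).
\]
The slope $W_2/W_1$ is an $8/v$-Lipschitz function of $W$ on the disc of
radius $v/2$ about $W(y_*)$. Hence $|g'-f'|\leq b'$ almost everywhere,
and $|g-f|+b$ is nondecreasing. The streamline thus cannot enter $D_s$
through the two graphs or through the right segment.

The mouth lies within $2\delta$ of the arc of $f$ over $[-2r,-r]$, which
is a compact subset of $\cR$. Near this arc $L$ is continuous, and
$L(Y(\tau,\theta))=e^{-\mu\tau}e_\rho(\theta)$. So, as $\delta\to0$, the
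time and angle of any passage through the mouth differ by $o(1)$ from
those of the fixed streamline, uniformly in $s$. After such a passage,
$y_1$ increases for a time independent of $\delta$, because $W$ is
continuous near the arc. For small $\delta$, each streamline therefore
enters $D_s$ at most once, and does so before time $\tau_*$. The angles
that enter lie in an interval about $\theta_0$ of length $o(1)$.

\emph{Step 3. No particle is delayed.}
Take $\xi=y_1$. By Lemma~\ref{lem:flux}, we can choose $s\in\cG$ such
that $D=D_s$ satisfies \eqref{eq:flux}. In $D$ we have
\[
 \Wext=W^j+K*(\Omega^j\ind_{D^c})-K*\bigl((\Omega-\Omega^j)\ind_D\bigr).
\]
By \eqref{eq:near}, \eqref{eq:boundary}, and (P4),
$|\Wext-W(y_*)|\leq5\eps+Cjr\leq v/8$ for small $r$. The lags are at
most $4r$, and $\diam D\leq20r$. So Lemma~\ref{lem:delay} applies if $r$
is small. We also require $4r\leq v/4$.

Take $\tau_0=\tau_*+1$. If $\theta\in J'$, the streamline stays in $D$
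during $(\tau_*,\tau_*+1)$ and advances by at most $4r$. By
\eqref{eq:speed}, the integral of $\sigma(Y)$ over this interval is at
least $v/4$. Thus \eqref{eq:area} and \eqref{eq:stall} give
$|J'|\leq C_{\tau_*}m^2/v^2$. Since $D^2\xi=0$, \eqref{eq:delay} becomes
\[
 m\leq C_{v,\tau_*}\|h_-\|_{L^2(J)}\,m,
\]
with a constant independent of $\delta$. By Step~2,
$\|h_-\|_{L^2(J)}\to0$ as $\delta\to0$. Hence $m=0$ for small $\delta$.
Then $W$ is continuous in $D$ with $W_1\geq3v/4$, and $y_*\in\cU$.
\end{proof}

\subsection{The flow map and higher regularity}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)} and
\textup{(iv)}]
Set $\Sigma=\R^2\setminus\cR$ and $S=\R^2\setminus L(\cR)$. By
invariance of domain, $L$ is a homeomorphism of $\cR$ onto an open set.
Both $\Sigma$ and $S$ are therefore closed. They have zero area by
Proposition~\ref{prop:propagation}. We have
$\Sigma\subset\overline{B_R}$. For $|x|>2R$, Brouwer's theorem applied
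to $y\mapsto x+y-L(y)$ on $\overline{B_{R/8}(x)}$ shows that
$x\notin S$. So $S$ is compact. It is star-shaped by \eqref{eq:labels}
and backward invariance of $\cR$.

On the sphere, $\cR\cup\{\infty\}$ is homeomorphic to the simply
connected domain $(\R^2\setminus S)\cup\{\infty\}$. Its complement
$\Sigma$ is therefore connected. By \eqref{eq:covariance},
$X(t,0,x)=t^\mu L^{-1}(t^{-\mu}x)$ almost everywhere. This is the
homeomorphism in (iii).

Consider a small disc about a point of $\cR$. By continuity of $L$, the
times at which streamlines visit it lie in one short interval. During
that interval, a visiting streamline has nearly constant nonzero
velocity. It thus spends time at most $Cr$ in any subdisc $B_r(y)$. If
$h\in L^p$, then \eqref{eq:area} and \eqref{eq:transport} give
$\int_{B_r(y)}|\Omega|^p\leq Cr$, and so
$\int_{B_r(y)}|\Omega|\leq Cr^{2-1/p}$. By (P3),
$U\in C^{0,1-1/p}_{\loc}(\cR)$.

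For (iv), let $\mathcal O=\{(t,x):t\geq0,\ x\notin t^\mu\Sigma\}$. On
this set define the label $a(t,x)=t^\mu L(t^{-\mu}x)$, with $a(0,x)=x$.
By \eqref{eq:labels}, $(t,x)\mapsto(t,a(t,x))$ is a homeomorphism of
$\mathcal O$ onto $\{(t,a):t\geq0,\ a\notin t^\mu S\}$. Since $S$ is
star-shaped, the backward particle paths from a compact subset of
$\mathcal O$ stay in a compact subset of $\mathcal O$ down to time zero.
All spatial bounds below are uniform on such compact sets.

The vorticity $\omega=H\circ a$ is locally bounded on $\mathcal O$, and
$u(t)$ is bounded in $L^1_{\loc}$. Interior elliptic estimates make
$u(t)$ log-Lipschitz. Comparing nearby backward paths shows that $a(t)$,
and hence $\omega(t)$, is H\"older continuous with some local exponent.
Schauder estimates make $u(t)$ Lipschitz. Then $a(t)$ is Lipschitz and
$\omega(t)\in C^{0,\gamma}$. In general, $\omega(t)\in C^{l,\gamma}$
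implies $u(t)\in C^{l+1,\gamma}$, then $a(t)\in C^{l+1,\gamma}$, and
then $\omega(t)\in C^{\min(l+1,k),\gamma}$. Induction and evaluation at
$t=1$ prove the stated bounds. For smooth $h$, the pressure is smooth by
\eqref{eq:profile}, and smoothness in time follows from \eqref{eq:ss}.
\end{proof}

\appendix
\section{An analytic datum with a singular segment}\label{app:example}

We prove Proposition~\ref{prop:example}. The datum $H$ is odd in each
coordinate. By \cite[Proposition~3.4]{HQSZ}, there is a weak profile
$\Omega$ with the same symmetry. Let $Q$ be the open first quadrant. We
retain only the streamlines that lie in $\cR$ and whose angle is not a
multiple of $\pi/2$. They are disjoint simple curves. By symmetry and
uniqueness they avoid the axes, so $\Omega\geq0$ in $Q$. Since
$|h|\leq1$, the radius $R$ is bounded independently of $n$. By
\eqref{eq:labels}, streamlines visit $B_2$ only at times $\tau\geq-C$.

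\subsection{Outflow along the axis}
Set
\[
 w(y_1)=\frac{4y_1}\pi\int_Q
 \frac{z_1z_2\,\Omega(z)}{|y-z|^2|y+z|^2}\dd z-\mu y_1,
 \qquad y=(y_1,0),\quad y_1>0.
\]
By symmetry, $W_1(y)=w(y_1)$ whenever $V(y)<\infty$. The angles with
$|h|<1/2$ have measure $O(1/n)$. Hence $\Omega\geq c$ on $Q\cap B_1$
outside a set of area $O(1/n)$, where $c>0$ is independent of $n$. It
follows that $\int_Qz_1z_2|z|^{-4}\Omega\dd z\to\infty$ as $n\to\infty$.
Fix $n$ so that this integral exceeds $\pi\mu/4$. By Fatou's lemma,
$w>0$ on an interval $(0,\ell)$ with $\ell<1$.

Suppose that $\Omega$ is Lipschitz near $(a,0)$ for some $0<a<\ell$. We
will derive a contradiction. The two endpoints of the segment are then
excluded as well, by taking limits. From now on, constants may depend on
the profile and on $a$.

\subsection{Streamlines near the axis}
Near $(a,0)$ we have $|\Omega|\leq C|y_2|$, and $W$ is $C^1$ with
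$W_1>0$. Streamlines cross a short segment $\{a\}\times(0,\eps_0]$ at
almost every height. Decreasing $\eps_0$, we may assume that one of them
first meets the segment at its top. The past of that streamline and the
segment cut $Q$ into two parts. No streamline can enter the part
adjacent to the origin, because the flow through the segment is outward.
A streamline crossing at a lower height $\eps$ therefore meets the
segment only once. Let $\tau_\eps$ and $\theta_\eps$ be its time and
angle. Its past and $\{a\}\times(0,\eps]$ cut off a domain
$D_\eps\subset Q$ adjacent to the origin.

These domains increase with $\eps$ and are backward invariant. The
streamlines meeting $D_\eps$ thus have angles in $[\theta_\eps,\pi/2]$.
In particular $\theta_\eps\geq\theta_{\eps_0}>0$. Since $h$ has a simple
zero at $\pi/2$,
\[
 c\,e^{\tau_\eps}(\pi/2-\theta_\eps)\leq e^{\tau_\eps}h(\theta_\eps)
 =\Omega(a,\eps)\leq C\eps.
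\]
Let $J_\eps$ be the set of angles that cross below height $\eps$. Their
streamlines fill an area at least $c\eps$ near $(a,0)$. By
\eqref{eq:area}, $c\eps\leq|J_\eps|\leq\pi/2-\theta_\eps$. Combining
these bounds with $\tau_\eps\geq-C$ gives $\tau_\eps\leq C$ and
$\pi/2-\theta_\eps\leq C\eps$. Consequently
\begin{equation}\label{eq:thin}
 |J_\eps|\geq c\eps,\qquad \tau_\eps\leq C,\qquad
 |D_\eps\cap B_2|\leq C\eps,\qquad \int_{D_\eps\cap B_2}\Omega\leq C\eps^2.
\end{equation}

\subsection{The contradiction}
We first show that the vorticity is small near the origin. Let $r<a/2$.
If $Q\cap B_r\not\subset D_\eps$, every streamline with angle in
$J_\eps$ meets $B_r$ before reaching the segment. It then has length at
least $r$ in $B_{2r}$ at times $\tau\leq C$. So
$\int_{B_{2r}}|W|\geq c\eps r$ by \eqref{eq:area}. In view of
\eqref{eq:thin}, this proves the first of the bounds
\[
 \int_{B_r}|\Omega|\leq C\Bigl(\frac1r\int_{B_{2r}}|W|\Bigr)^2,\qquad
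 \frac1r\int_{B_{2r}}|W|
 \leq Cr^2\Bigl(1+\int\frac{|\Omega(z)|}{(r+|z|)^2}\dd z\Bigr)
\]
for small $r$. The second follows from
$U(y)=\frac12\int(K(y-z)+K(y+z))\Omega(z)\dd z$. Together they improve
any estimate $\int_{B_r}|\Omega|\leq Cr^\beta$ with $0<\beta<2$ to the
exponent $2\beta$. Starting from $\beta=2-\alpha$, we reach an exponent
greater than two. Hence $\int|\Omega||z|^{-2}\dd z<\infty$. For $z\in Q$
we have $|y+z|\geq|z|$ and
$\int_r^{2r}z_1z_2|y-z|^{-2}\dd y_1\leq Cr$. Thus
$\int_r^{2r}w\leq Cr^2$, and the Cauchy--Schwarz inequality on dyadic
intervals gives
\begin{equation}\label{eq:infinite}
 \int_0^a\frac{\mathrm dy_1}{w(y_1)}=\infty.
\end{equation}

On the other hand, for $0<y_1<a$ let $g_\eps(y_1)$ be the largest
$g\leq1$ with $\{y_1\}\times(0,g)\subset D_\eps$. If $g_\eps(y_1)<1$,
every streamline with angle in $J_\eps$ meets
$\{y_1\}\times(0,g_\eps(y_1)]$ at a time $\tau\leq C$. For measurable
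$E\subset\{g_\eps<1\}$, \eqref{eq:area} therefore gives
\[
 \int_E\int_0^{g_\eps(y_1)}|W_1|\dd y_2\dd y_1\geq c\eps|E|.
\]
So the inner integral is at least $c\eps$ almost everywhere on
$\{g_\eps<1\}$. On almost every vertical line, $V$ is finite and $W$ is
continuous. Along a sequence $\eps\to0$, we conclude that
$\liminf g_\eps/\eps\geq c/w$ almost everywhere. By Fatou's lemma and
\eqref{eq:thin},
\[
 c\int_0^a\frac{\mathrm dy_1}{w(y_1)}
 \leq\liminf_{\eps\to0}\frac{|D_\eps\cap B_2|}\eps\leq C.
\]
This contradicts \eqref{eq:infinite} and proves
Proposition~\ref{prop:example}. \qed

\end{document}
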